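\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Nodal solutions in convex planar domains]
{Nodal solutions of the sublinear Lane--Emden problem in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the problem
\[
-\Delta u=|u|^{p-1}u \text{ in }\Omega,\qquad u=0\text{ on }\partial\Omega,
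\]
for $0<p<1$ and an arbitrary bounded convex domain $\Omega\subset\R^2$. We prove that every nodal (i.e.\ sign-changing) solution is unstable. As a consequence, the least nodal energy equals the mountain pass level, and every least energy nodal solution is of mountain pass type and has Morse index one. This proves a conjecture of Bonheure, Moreira dos Santos, Parini, Tavares and Weth for the pure power nonlinearity in the plane, with no symmetry or regularity assumption on the domain. The same conclusions hold in balls and annuli of any dimension. The main tool is the positivity of certain Pfaffians built from a planar Dirichlet-to-Neumann form.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with sign-changing solutions of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u=f(u):=|u|^{p-1}u&\text{ in }\Omega,\\
u=0&\text{ on }\partial\Omega,
\end{cases}
\end{equation}
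where $0<p<1$ and $\Omega\subset\R^N$ is a bounded domain. Solutions are the critical points of
\[
I(u)=\frac12\int_\Omega|\nabla u|^2-\int_\Omega F(u),\qquad F(s)=\frac{|s|^{p+1}}{p+1},\qquad u\in H^1_0(\Omega).
\]
There is exactly one nontrivial nonnegative solution $w$, and $\pm w$ are the only global minimizers of $I$; see \cite{BO} and \cite[Section 3]{BDF}. There are two natural candidates for the next critical level, namely
\[
c_{nod}=\inf\{I(u):\ u\text{ solves \eqref{eq:main}},\ u^\pm\not\equiv0\}
\qquad\text{and}\qquad
c_{mp}=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}I(\gamma(t)),
\]
where $\Gamma$ is the set of continuous paths in $H^1_0(\Omega)$ from $-w$ to $w$.

Bonheure, Moreira dos Santos, Parini, Tavares and Weth \cite{BMPTW} compared these levels in $C^{1,1}$ domains, for a class of odd nonlinearities which contains the pure power and those of Allen--Cahn type. They showed that both levels are attained by nodal solutions, so that $c_{nod}\le c_{mp}$, and that the inequality is strict in some dumbbells. They obtained equality in balls and annuli when $f\in C^1(\R)$, and for the Allen--Cahn equation with parameter close to the second eigenvalue. They conjectured that equality holds in every convex $C^{1,1}$ domain. Since the pure power is not differentiable at the origin, their equality results do not apply to \eqref{eq:main}, even in a disc, and we are not aware of a later result that does.

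Here we prove the conjecture for \eqref{eq:main} in the plane. Our main result, Theorem~\ref{thm:levels} below, states that
\[
c_{nod}=c_{mp}\qquad\text{for every bounded convex domain }\Omega\subset\R^2\text{ and every }p\in(0,1).
\]
It also shows that this level is attained, that all least energy nodal solutions are of mountain pass type and have Morse index one, and that two distinct nodal solutions are never ordered. The boundary may have corners and flat parts. The theorem holds as well in balls and annuli of any dimension, where the proof is much shorter.

To define the Morse index $m(u)$ of a solution, put
\[
Q_u(\eta)=\int_\Omega|\nabla\eta|^2-p\int_\Omega|u|^{p-1}\eta^2\in[-\infty,\infty),
\]
with $|u|^{p-1}=\infty$ where $u=0$, and $\infty\cdot0=0$. Then $m(u)$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\Omega)$ on which $Q_u$ is negative definite. We call $u$ \emph{stable} if $m(u)=0$, and \emph{unstable} otherwise. The results above follow from Theorem~\ref{thm:unstable}: \emph{in a bounded convex planar domain, every nodal solution of \eqref{eq:main} is unstable}.

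Let us describe the proof. Translations and dilations provide the solutions $\partial_eu$ and $(z-z_0)\cdot\nabla u-\alpha u$ of the linearized equation, where throughout the paper
\[
\alpha=\frac{2}{1-p}>2 .
\]
If the normal derivative $u_\nu$ changes sign at only two boundary points, one can place $z_0$ at the intersection of the two tangent lines, and the second solution then has one sign on $\partial\Omega$. This device goes back to Lin \cite{Lin}. However, we have no a priori bound for the number of sign changes of $u_\nu$, even for least energy nodal solutions, and this is the main difficulty. In Section~\ref{sec:stable} we show that the number is finite for a stable solution. We then put the origin at one sign change and attach a test function to each of the others, of which there is an odd number. A Pohozaev-type identity shows that all these test functions have positive pairing with the solutions generated by a translation and a dilation. A parity argument with Pfaffians, given in Section~\ref{sec:pfaffian}, shows that this is incompatible with stability.

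The argument needs both the homogeneity of $f$ and the topology of the plane. It does not decide the conjecture for the other nonlinearities in \cite{BMPTW}, such as the Allen--Cahn one, or for the pure power in general convex domains of dimension $N\ge3$.

We end with some related work. Under Neumann conditions, nonconstant solutions in convex domains are unstable by the theorem of Casten--Holland \cite{CH} and Matano \cite{Matano}. Under Dirichlet conditions convexity alone does not exclude stable nodal solutions for arbitrary $f$, see Sweers \cite{Sweers}. Directional derivatives were used by Cabr\'e and Chanillo \cite{CC} to study stable positive solutions in convex planar domains. Clapp, Salda\~na and Schiera \cite{CSS} recently raised the question of the equality of the two levels for an indefinite sublinear problem. Our boundary blow-up relies on a monotonicity formula of Weiss type \cite{Weiss} and is related to the interior analysis of Soave and Terracini \cite{ST}. The expansion of minors and Pfaffians of a response matrix in terms of disjoint paths comes from the theory of planar electrical networks; see Curtis, Ingerman and Morrow \cite{CIM}, Kenyon and Wilson \cite{KW}, and also \cite{Kogan}. Identity \eqref{eq:pfaffian} below is a variant of the grove formulas of \cite{KW}, and we include a proof.

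\section{Stable solutions and their sign near the boundary}\label{sec:stable}

Let $\Omega\subset\R^N$ be a bounded domain which is convex or smooth. Every solution of \eqref{eq:main} is bounded, belongs to $C^2(\Omega)\cap H^2(\Omega)$ (see \cite[Theorem 3.2.1.2]{Grisvard} for the convex case), and is Lipschitz continuous. The trace of $\nabla u$ is $u_\nu\nu$, where $\nu$ is the outer normal. In the convex case the Lipschitz bound comes from the following standard estimate. If $D$ is open and convex, and $v\in C(B_{2r})$ vanishes outside $D$, then
\begin{equation}\label{eq:gradient}
\|\nabla v\|_{L^\infty(B_r)}\le C\bigl(r^{-1}\|v\|_{L^\infty(B_{2r})}+r\|\Delta v\|_{L^\infty(D\cap B_{2r})}\bigr),
\end{equation}
with $C$ independent of $D$. It is obtained from a barrier in a supporting half-space and the interior gradient estimate.

We call a continuous function $V:\Omega\to(0,\infty]$ an \emph{admissible potential} if
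\begin{equation}\label{eq:admissible}
\int_\Omega V\eta^2\le\int_\Omega|\nabla\eta|^2\qquad\text{for all }\eta\in C_c^\infty(\Omega).
\end{equation}
Thus $u$ is stable if and only if $p|u|^{p-1}$ is admissible. An admissible potential is locally integrable, and \eqref{eq:admissible} extends to $H^1_0(\Omega)$ by Fatou's lemma. We set
\[
\cH=\{\xi\in H^1(\Omega):V\xi^2\in L^1(\Omega)\},\qquad
Q(\xi,\eta)=\int_\Omega(\nabla\xi\cdot\nabla\eta-V\xi\eta),
\]
and give $\cH$ its natural Hilbert norm. For vector valued functions, $Q$ is summed over the components. We say that $\xi\in\cH$ is \emph{$Q$-harmonic} if $Q(\xi,\eta)=0$ for all $\eta\in H^1_0(\Omega)$. Since $Q$ is nonnegative on $H^1_0(\Omega)$, the set
\[
\cN=\{\vphi\in H^1_0(\Omega):Q(\vphi,\vphi)=0\}
\]
is the space of $Q$-harmonic functions with zero trace.

\begin{lemma}\label{lem:kernel}
Either $\cN=\{0\}$, or $\cN$ is spanned by a function $\vphi>0$. In the second case, $Q(\xi,\vphi)<0$ for every $\xi\in\cH$ whose trace is nonnegative and not identically zero.
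\end{lemma}

\begin{proof}
If $\vphi\in\cN$, then $\vphi^\pm\in\cN$. These functions are nonnegative and superharmonic, so each of them is positive or identically zero. Hence every nonzero element of $\cN$ has a strict sign, and $\dim\cN\le1$. Let $\xi_0>0$ be the harmonic function with the same trace as $\xi$. Then $\xi_0\in\cH$ and $Q(\xi,\vphi)=Q(\xi_0,\vphi)=-\int_\Omega V\xi_0\vphi<0$.
\end{proof}

\begin{lemma}\label{lem:jacobi}
Let $u$ be a stable solution and $V=p|u|^{p-1}$. Then the functions $\partial_iu$, $z_i\partial_ju-z_j\partial_iu$ and $z\cdot\nabla u-\alpha u$ are bounded and $Q$-harmonic.
\end{lemma}

\begin{proof}
Let $f_k(s)=\int_0^s\min\{p|t|^{p-1},k\}\,dt$. Testing \eqref{eq:main} with $f_k(u)$ and letting $k\to\infty$ gives $\int_\Omega V|\nabla u|^2\le\int_\Omega f(u)^2$. So the functions in the statement belong to $\cH\cap L^\infty(\Omega)$. The same approximation gives $\nabla f(u)=V\nabla u$ in distributions. We may therefore differentiate the equation. The first two functions are annihilated by $-\Delta-V$, and so is the third, because
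\[
(-\Delta-V)(z\cdot\nabla u)=2f(u),\qquad(-\Delta-V)u=(1-p)f(u).
\]
By \eqref{eq:admissible} and density, test functions in $H^1_0(\Omega)$ are allowed.
\end{proof}

In the rest of this section $\Omega\subset\R^2$ is convex, $z=(x,y)$, and $u$ is a stable solution, extended by zero. A point of $\partial\Omega$ is called \emph{positive} (\emph{negative}) if $u>0$ ($u<0$) in the intersection of $\Omega$ with a neighbourhood of that point. A \emph{sign change} is a common endpoint of an open arc of positive points and an open arc of negative points. We shall prove the following.

\begin{proposition}\label{prop:boundary}
All but finitely many points of $\partial\Omega$ are positive or negative. One has $u_\nu<0$ at almost every positive point and $u_\nu>0$ at almost every negative point. If $z_0$ is a sign change, then
\begin{equation}\label{eq:decay}
|u(z)|+|\nabla u(z)|\le C|z-z_0|^{1/2}\qquad\text{for }z\in\Omega .
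\end{equation}
\end{proposition}

Hopf's lemma can fail at some boundary points of a convex domain. We replace it by the next lemma, which is proved by the usual improvement of flatness.

\begin{lemma}\label{lem:flat}
There is $\eps_0>0$ with the following property. Let $D$ be open and convex with $\{y>\eps_0|x|\}\cap B_1\subset D\subset\{y>0\}$. Let $v\in C(B_1)$ vanish outside $D$, with $|\Delta v|\le\eps_0$ in $D\cap B_1$ and $|v-y^+|\le\eps_0$ in $B_1$. Then $v(0,y)>0$ for $0<y<1$.
\end{lemma}

\begin{proof}
By odd reflection, there is $A\ge1$ such that the following holds for all $\delta>0$. If $v\in C(B_1)$ is harmonic for $y>0$, vanishes for $y\le0$, and $|v-y^+|\le\delta$, then $|v-\ell y^+|\le A\delta|z|^2$ in $B_{1/2}$ for some $\ell$ with $|\ell-1|\le A\delta$. Fix $t=1/(4A)$ and $\delta=t/2$.

Consider the pairs $(D,v)$ as in the statement, with the last condition relaxed to $|v-y^+|\le\delta$. By \eqref{eq:gradient} and compactness, if $\eps_0\le\delta$ is small, then for each such pair there is $\ell\ge1/2$ with $|v-\ell y^+|\le\delta t/2$ in $B_t$. The pair $(D/t,\,v(t\,\cdot)/(\ell t))$ is then in the same class, and we can iterate. Every function in the class is positive on $\{0\}\times[t,1)$, and the claim follows.
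\end{proof}

Suppose that $0\in\partial\Omega$. As $r\downarrow0$, the sets $\Omega/r$ increase to a cone $\mathcal C$ of opening $\theta_0\in(0,\pi]$. We describe it in polar coordinates $(\rho,\vartheta)$ by $0<\vartheta<\theta_0$. Put
\[
S(r)=\Bigl(r^{-2}\int_{B_r}u^2\Bigr)^{1/2},\qquad a(r)=r^{-\alpha}S(r),\qquad u_r(z)=\frac{u(rz)}{S(r)} .
\]
Then $-\Delta u_r=a(r)^{p-1}f(u_r)$ in $\Omega/r$.

\begin{lemma}\label{lem:blowup}
Every sequence $r_k\to0$ has a subsequence along which $u_{r_k}$ converges locally uniformly in $\R^2$ to a function $U$. This function vanishes outside $\mathcal C$, and $U=\rho^\beta b(\vartheta)$ in $\mathcal C$, where $b\in C^2([0,\theta_0])$ has simple zeros at $0$ and $\theta_0$. If $U$ changes sign, then $\beta\ge2$.
\end{lemma}

\begin{proof}
1) \emph{Nondegeneracy.} For $r\le1$, the set $\Omega\cap B_r$ contains a disc of radius $cr$. By stability, $\int_B|u|^{p-1}\le C$, where $B$ is the concentric disc of half the radius. Jensen's inequality gives $(r^{-2}\int_Bu^2)^{(p-1)/2}\le Cr^{-2}$. Hence $a(r)\ge c>0$.

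\smallbreak
\noindent 2) \emph{Compactness.} Define
\[
H(r)=r^{-2\alpha-1}\int_{\partial B_r}u^2,\qquad
W(r)=r^{-2\alpha}\int_{B_r}\bigl(|\nabla u|^2-2F(u)\bigr)-\alpha H(r).
\]
Multiplying the equation by $u$ and by $z\cdot\nabla u$ and integrating over $\Omega\cap B_r$, we find for a.e.\ $r$
\begin{align}
rH'(r)&=2W(r)+2(1-p)r^{-2\alpha}\int_{B_r}F(u),\label{eq:H}\\
W'(r)&=2r^{-2\alpha-2}\int_{\partial B_r}(z\cdot\nabla u-\alpha u)^2+r^{-2\alpha-1}\int_{\partial\Omega\cap B_r}u_\nu^2\,z\cdot\nu.\label{eq:weiss}
\end{align}
Since $z\cdot\nu\ge0$, the function $W$ is nondecreasing. By H\"older's inequality, $r^{-2\alpha}\int_{B_r}F(u)\le Ca(r)^{p+1}$. As $a(r)^2=\int_0^1t^{2\alpha+1}H(tr)\,dt$, we deduce from \eqref{eq:H} and step 1 that
\[
r(a^2)'\le C+Ca^{p+1}\le Ca^2\qquad\text{for }r\le1 .
\]
Thus $u_r$ is bounded in $L^2(B_R)$ for each $R$, as $r\to0$. Since $-\Delta|u_r|\le C(1+|u_r|)$ in $\R^2$, the family is locally bounded, and by \eqref{eq:gradient} it is locally equi-Lipschitz. Along a subsequence, $u_{r_k}\to U$ locally uniformly and in $C^1_{loc}(\mathcal C)$, and $a(r_k)^{p-1}\to\mu\ge0$. The limit satisfies
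\[
-\Delta U=\mu f(U)\text{ in }\mathcal C,\qquad U=0\text{ outside }\mathcal C,\qquad\int_{B_1}U^2=1 .
\]

\smallbreak
\noindent 3) \emph{Homogeneity.} If $W(0^+)>-\infty$, then \eqref{eq:weiss} gives
\[
2\int_{B_R}|z|^{-2\alpha-2}(z\cdot\nabla u_r-\alpha u_r)^2\le\frac{W(Rr)-W(0^+)}{a(r)^2}\to0,
\]
so $U$ is homogeneous of degree $\alpha$.

Suppose that $W(0^+)=-\infty$. Step 2 gives $W\ge-Ca^2$, so $a(r)\to\infty$. Every limit $U$ is then harmonic in $\mathcal C$, and $U=\sum_{j\ge1}c_j\rho^{j\pi/\theta_0}\sin(j\pi\vartheta/\theta_0)$. Let $d(r)=S(2r)/S(r)$, and define $d_U$ in the same way from $U$. By the expansion, either $d_U$ is strictly increasing, or $U$ is homogeneous and $d_U\equiv2^{j\pi/\theta_0}$ for some $j$.

Assume that the limit $U$ along $(r_k)$ is not homogeneous, and choose $\tau\in(d_U(1),d_U(2))$ different from all the numbers $2^{j\pi/\theta_0}$. For small $r$,
\[
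d(r)\le\tau\quad\Longrightarrow\quad d(r/2)\le\tau,
\]
for otherwise some limit $\tilde U$ would satisfy $d_{\tilde U}(1)\le\tau\le d_{\tilde U}(1/2)$, which is impossible. For large $k$ we have $d<\tau$ on $[r_k/2,r_k]$, and hence $d\le\tau$ on $(0,r_k]$. This contradicts $d(2r_k)\to d_U(2)>\tau$.

\smallbreak
\noindent 4) We have shown that $U=\rho^\beta b(\vartheta)$, with $\beta=\alpha$ or $\mu=0$. Therefore $b''+\beta^2b+\mu f(b)=0$, and $(b')^2+\beta^2b^2+2\mu F(b)$ is a positive constant. So the zeros of $b$ are simple. If $b$ changes sign, then $\beta=\alpha>2$ or $\beta=j\pi/\theta_0$ with $j\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
Let $0\in\partial\Omega$ and $u_{r_k}\to U$. Let $z_k\in\partial\Omega$ satisfy $|z_k|=r_k$ and $z_k/r_k\to e$. Then $e\in\partial\mathcal C$, and the inner normal derivative $c$ of $U$ at $e$ is not zero. We claim that, for large $k$, the point $z_k$ is positive if $c>0$ and negative if $c<0$.

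Say $c>0$. If the claim fails, then along a subsequence there are $\zeta_k\in\Omega/r_k$ with $\zeta_k\to e$ and $u_{r_k}(\zeta_k)\le0$. Let $\zeta_k'$ be a point of $\partial(\Omega/r_k)$ nearest to $\zeta_k$. Use orthonormal coordinates centred at $\zeta_k'$ in which $\zeta_k$ lies on the positive $y$-axis. Then $\Omega/r_k\subset\{y>0\}$. Moreover $\zeta'_k\to e$, and these half-planes converge to the unique supporting half-plane of $\mathcal C$ at $e$. For a fixed small $\delta>0$ and large $k$, the function $u_{r_k}(\delta\,\cdot)/(c\delta)$, written in the new coordinates, satisfies the assumptions of Lemma~\ref{lem:flat}. Here the cone condition follows from convexity, because the rescaled domain contains the arc $\{y\ge\eps_0|x|\}\cap\partial B_1$ for large $k$. Hence $u_{r_k}(\zeta_k)>0$, a contradiction.

By the claim and Lemma~\ref{lem:blowup}, the points which are neither positive nor negative have no accumulation point, so they are finitely many. At almost every point of $\partial\Omega$ there is an interior tangent disc, and there Hopf's lemma gives the sign of $u_\nu$.

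Finally, let $0$ be a sign change. Applying the claim on the two adjacent arcs, we see that every limit $U$ changes sign, and so has degree $\beta\ge2$. Hence $\liminf_{r\to0}S(2r)/S(r)\ge4$, and $\sup_{B_r}|u|\le CS(r)\le Cr^{3/2}$. Now \eqref{eq:decay} follows from \eqref{eq:gradient}.
\end{proof}

\section{Pfaffians and the linearized problem}\label{sec:pfaffian}

This section is purely linear. Let $\Omega\subset\R^2$ be bounded and convex, and parametrize $\partial\Omega$ counterclockwise by arclength $s\in[0,L]$. Fix an \emph{odd} integer $n$ and points
\[
0=s_0<s_1<\dots<s_n<s_{n+1}=L,\qquad J_j:=(s_j,s_{j+1}).
\]
For $v,v'\in\R^2$ we write $v^\perp=(-v_2,v_1)$ and $v\wedge v'=v^\perp\cdot v'$. We also set $\mathbf e(\omega)=(\cos\omega,\sin\omega)$.

We say that $h,\Psi_1,\dots,\Psi_n\in(H^1\cap L^\infty)(\Omega;\R^2)$ form an \emph{alternating system} if their traces satisfy the following conditions.
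\begin{itemize}
\item[(S1)] There are a function $\varrho\ge0$ and a nondecreasing function $\omega:(0,L)\to[0,\pi]$ such that $h=(-1)^j\varrho\,\mathbf e(\omega)$ on $J_j$, for $j=0,\dots,n$.
\item[(S2)] Each $\Psi_i$ vanishes outside $J_i$, and on $J_i$ one of the following holds:
\begin{itemize}
\item[(a)] $\Psi_i=\kappa_ih^\perp$, where $\kappa_i\ge0$ is Lipschitz continuous and nonincreasing;
\item[(b)] $h=0$ and $\Psi_i=(-1)^i\psi_i\,\mathbf e(\omega)^\perp$, where $\psi_i\ge0$.
\end{itemize}
\end{itemize}
Alternative (b) will only be needed on flat parts of the boundary.

\begin{proposition}\label{prop:linear}
Let $V$ be admissible, and let $h,\Psi_1,\dots,\Psi_n\in\cH^2$ be an alternating system. Assume that the two components of $h$ are $Q$-harmonic and have linearly independent traces. Then $Q(\Psi_i,h)\le0$ for some $i$.
\end{proposition}

We first prove a discrete version, then pass to regular potentials, and finally to admissible ones.

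Consider the square grid of mesh $1/k$ in $[0,1]^2$, with $k$ large, and let $\cI$ be the set of its interior vertices. Let $A$ be a symmetric matrix indexed by the vertices. Assume that its off-diagonal entries are negative for horizontal or vertical neighbours and zero otherwise, and that the principal submatrix $A_\cI$ is positive definite. Select some boundary vertices, none of which is a corner or adjacent to a corner, and label them $1,\dots,\ell$ counterclockwise. For selected vertices $a,b$ put
\[
\Lambda_{ab}=A_{ab}-A_{a,\cI}A_\cI^{-1}A_{\cI,b}.
\]

\begin{lemma}\label{lem:discrete}
Split $\{1,\dots,\ell\}$ into consecutive, possibly empty, blocks $E_0,\dots,E_n$. Let $h_a=(-1)^j\varrho_a\mathbf e(\omega_a)$ for $a\in E_j$, where $\varrho_a\ge0$ and $0\le\omega_1\le\dots\le\omega_\ell\le\pi$. For $i=1,\dots,n$, let $\kappa_i\in\R^\ell$ be nonnegative and nonincreasing on $E_i$, and zero elsewhere. Then the numbers
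\[
\beta_i=\sum_{a,b}\Lambda_{ab}\,\kappa_i(a)\,h_a\wedge h_b,\qquad i=1,\dots,n,
\]
are not all positive.
\end{lemma}

\begin{proof}
Suppose that they are. Then no $\kappa_i$ is zero. After a small perturbation of $\varrho_a$ and $\omega_a$, the vectors $g_a=(g_a^1,g_a^2)=\varrho_a\mathbf e(\omega_a)$ satisfy $g_a\wedge g_b>0$ for $a<b$. Let $K=-\Lambda$, and consider the skew-symmetric matrix $M_{ab}=K_{ab}\,g_a\wedge g_b$.

\smallbreak
\noindent 1) We claim that $\Pf M_\cB>0$ for every set $\cB\subset\{1,\dots,\ell\}$ of even cardinality $2d$. For a pairing $\pi$ of $\cB$, define
\[
Z(\pi)=\sum_{\mathcal P}\ \frac{\det A_{\cI\setminus\mathcal P}}{\det A_\cI}\prod_{\{v,v'\}\text{ edge of }\mathcal P}(-A_{vv'}).
\]
Here $\mathcal P$ runs over the families of $d$ vertex-disjoint simple paths which join the pairs of $\pi$ and have all their intermediate vertices in $\cI$. Every term is positive. By planarity, $Z(\pi)=0$ unless $\pi$ is noncrossing. If $\pi$ pairs the first element of $\cB$ with the second, the third with the fourth, and so on, then $Z(\pi)>0$, since the paths can follow the outermost cycle of $\cI$.

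Let $X=\{x_1<\dots<x_d\}\subset\cB$ and $Y=\cB\setminus X=\{y_1<\dots<y_d\}$. By Schur's formula,
\[
\det K_{X,Y}\,\det A_\cI=(-1)^d\det A_{X\cup\cI,\,Y\cup\cI}.
\]
Each nonzero term in the expansion of the last determinant consists of $d$ disjoint paths from $X$ to $Y$ and a permutation of the remaining vertices of $\cI$. A path with $r$ intermediate vertices contributes $(-1)^r$ to the sign of the permutation and has $r+1$ negative entries. Consequently
\begin{equation}\label{eq:paths}
\det K_{X,Y}=\sum_{\tau\in\mathfrak S_d}\sgn(\tau)\,Z\bigl(\{x_1,y_{\tau(1)}\},\dots,\{x_d,y_{\tau(d)}\}\bigr).
\end{equation}
On the other hand, expanding the wedge products gives
\[
\Pf M_\cB=\sum_\pi\sgn(\pi)\prod_{\{a<b\}\in\pi}K_{ab}\,g_a\wedge g_b
=\sum_X\epsilon(X)\,\det K_{X,Y}\prod_{a\in X}g_a^1\prod_{b\in Y}g_b^2,
\]
where $\epsilon(X)$ is the sign of the arrangement $(x_1,y_1,\dots,x_d,y_d)$. We insert \eqref{eq:paths} and read this computation backwards, with $Z(\pi)$ in place of $\prod K_{ab}$. Since noncrossing pairings have sign $+1$, we obtain
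\begin{equation}\label{eq:pfaffian}
\Pf M_\cB=\sum_{\pi\text{ noncrossing}}Z(\pi)\prod_{\{a<b\}\in\pi}g_a\wedge g_b>0 .
\end{equation}

\smallbreak
\noindent 2) For $\phi_1,\dots,\phi_{2d}\in\R^\ell$, let $[\phi_1,\dots,\phi_{2d}]=\Pf(\phi_i^TM\phi_j)_{i,j}$, the empty bracket being $1$. The bracket is multilinear and alternating. By step 1, it is positive on coordinate vectors listed in increasing order. Hence
\[
\lambda_i:=[\kappa_1,\dots,\kappa_{i-1},\kappa_{i+1},\dots,\kappa_n]>0 .
\]
Let $\sigma=\sum_{j=0}^n(-1)^j\mathbf 1_{E_j}$, so that $\beta_i=(-1)^{i+1}\kappa_i^TM\sigma$. We expand the next bracket along its last column, and then use that $n$ is odd:
\[
\sum_{i=1}^n\lambda_i\beta_i=[\kappa_1,\dots,\kappa_n,\sigma]
=-\sum_{j=0}^n[\kappa_1,\dots,\kappa_j,\mathbf 1_{E_j},\kappa_{j+1},\dots,\kappa_n].
\]
Each bracket in the last sum is nonnegative. This is clear for $j=0$. For $j\ge1$, expand the two entries $\kappa_j,\mathbf 1_{E_j}$ in coordinate vectors: the pair with indices $a<b$ in $E_j$ gets the coefficient $\kappa_j(a)-\kappa_j(b)\ge0$. Thus $\sum\lambda_i\beta_i\le0$, a contradiction.
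\end{proof}

Next let $V_0\in C_c(\Omega)$ be such that $Q^0(\xi,\eta)=\int_\Omega(\nabla\xi\cdot\nabla\eta-V_0\xi\eta)$ is coercive on $H^1_0(\Omega)$. The Dirichlet-to-Neumann form is $\Lambda(\xi,\eta)=Q^0(\xi,\tilde\eta)$, where $\tilde\eta$ is the $Q^0$-harmonic function with the same trace as $\eta$. It depends only on the traces, and it is continuous on $H^{1/2}(\partial\Omega)$.

\begin{lemma}\label{lem:regular}
For every alternating system, $\Lambda(\Psi_i,h)\le0$ for some $i$.
\end{lemma}

\begin{proof}
Suppose that all these numbers are positive. This is an open condition in $H^{1/2}(\partial\Omega)$, which allows several reductions.

\smallbreak
\noindent 1) Replace $h$ by $h-\eps\sum\Psi_i^\perp$, where $\eps>0$ is small and the sum is over the indices for which (a) fails. These indices then satisfy (a) with $\kappa_i=1/\eps$. So we may assume that (a) holds for all $i$.

Map the unit square $\Sigma$ conformally onto $\Omega$. The map extends to a homeomorphism of the closures, which preserves boundary null sets by the theorem of F.~and M.~Riesz. Composition with it preserves Dirichlet integrals, the classes $H^1\cap L^\infty$ and $H^1_0$, and traces. It turns $Q^0$ into a form of the same kind. Hence we may work in $\Sigma$. The only change is that $\kappa_i$ is now the restriction to $J_i$ of a continuous function in $H^{1/2}(\partial\Sigma)$.

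Points have zero capacity. So we may multiply $h$ and all $\Psi_i$ by a common nonnegative cut-off function, and assume that they vanish near the corners and near the points $s_j$. Finally, $H^{1/2}\cap L^\infty$ is a Banach algebra. By mollifying $\kappa_i$, we may therefore assume that it is smooth and nonincreasing on an open arc containing $J_i\cap\operatorname{supp}h$.

\smallbreak
\noindent 2) Divide each cell of the grid of mesh $1/k$ by a diagonal. On continuous piecewise affine functions, consider the quadratic form
\[
Q^0_k(\xi,\xi)=\int_\Sigma|\nabla\xi|^2-k^{-2}\sum_{v\in\cI}V_0(v)\xi(v)^2 .
\]
The integral is the sum of $(\xi(v)-\xi(v'))^2$ over the horizontal and vertical edges, with weight $1/2$ on $\partial\Sigma$ and weight $1$ elsewhere. Since $V_0\in C_c(\Sigma)$, we have $|Q^0_k(\xi,\eta)-Q^0(\xi,\eta)|\le o(1)\|\xi\|_{H^1}\|\eta\|_{H^1}$. So for large $k$ the forms $Q_k^0$ are uniformly coercive on functions with zero trace, and the matrix $A$ of $Q^0_k$ is as in Lemma~\ref{lem:discrete}. Let $\Lambda_k$ be the discrete Dirichlet-to-Neumann form; its matrix is the Schur complement of $A_\cI$. By the standard convergence of the finite element method (Strang's lemma, with the boundary-preserving interpolation of \cite{SZ}),
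\[
\Lambda_k(\xi_k,\eta_k)\to\Lambda(\xi,\eta)
\]
whenever the piecewise affine boundary data $\xi_k,\eta_k$ converge to $\xi,\eta$ in $H^{1/2}(\partial\Sigma)$.

Let $\Pi_k\xi$ be the piecewise affine function on $\partial\Sigma$ whose value at a vertex is the mean of $\xi$ over the arc of length $1/k$ centred there. The operators $\Pi_k$ are uniformly bounded on $L^2$ and on $H^1$, and they converge strongly to the identity on $H^{1/2}$. Put $h^k=\Pi_kh$, and let $\Psi_i^k$ have the vertex values $\kappa_i(a)h^k(a)^\perp$ on $J_i$ and zero elsewhere. The vertex values of $\Psi_i^k-\Pi_k\Psi_i$ are $O(1/k)$, so its $H^{1/2}$ norm is $O(k^{-1/2})$. Therefore $\Lambda_k(\Psi_i^k,h^k)>0$ for all $i$ when $k$ is large.

Select the vertices whose arcs meet the support of the trace of $h$. For large $k$, each of these arcs lies in a single $J_j$, away from the corners. The mean of $\varrho\,\mathbf e(\omega)$ over such an arc is $\varrho_a\mathbf e(\omega_a)$, where $\varrho_a\ge0$ and $\omega_a$ lies between the infimum and the supremum of $\omega$ on the open arc. Thus $\omega_a$ is nondecreasing in $a$, and we have contradicted Lemma~\ref{lem:discrete}.
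\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
1) We first find $\theta\in C^\infty(\R^2)$ such that
\begin{equation}\label{eq:theta}
Q(\theta h_j,\vphi)+\int_\Omega Vh_j\vphi=0\qquad\text{for }j=1,2\text{ and all }\vphi\in\cN .
\end{equation}
If $\cN=\{0\}$, take $\theta=0$. Otherwise let $\vphi>0$ span $\cN$. It suffices to show that the linear map $\theta\mapsto(Q(\theta h_j,\vphi))_{j=1,2}$ is onto $\R^2$. Let $c\in\R^2\setminus\{0\}$. By (S1), the boundary splits into finitely many arcs, on each of which $c\cdot h\ge0$ or $c\cdot h\le0$. By linear independence, $c\cdot h$ is not zero on one of them. Hence there is $\theta$ such that the trace of $\theta\,c\cdot h$ is nonnegative and not zero. Then $Q(\theta\,c\cdot h,\vphi)\ne0$ by Lemma~\ref{lem:kernel}. So $c$ is not orthogonal to the range, and the map is onto.

\smallbreak
\noindent 2) For small $\eps>0$, the functions $h^\eps=(1+\eps\theta)h$ and $\Psi_i^\eps=(1+\eps\theta)\Psi_i$ form an alternating system. Let $Q_\eps$ be the form with potential $(1-\eps)V$. By \eqref{eq:admissible},
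\begin{equation}\label{eq:coercive}
Q_\eps(\eta,\eta)\ge\eps\int_\Omega|\nabla\eta|^2\qquad\text{for }\eta\in H^1_0(\Omega).
\end{equation}
So there is a unique $e^\eps\in H^1_0(\Omega;\R^2)$ such that $h^\eps+e^\eps$ is $Q_\eps$-harmonic. We claim that
\begin{equation}\label{eq:min}
\min_iQ_\eps(\Psi_i^\eps,h^\eps+e^\eps)\le0 .
\end{equation}
Indeed, take nonnegative $V_k\in C_c(\Omega)$ increasing to $(1-\eps)V$. By Lemma~\ref{lem:regular}, the analogue of \eqref{eq:min} holds for the potential $V_k$ and the corresponding correction $e_k$. The functions $e_k$ are bounded in $H^1_0$ by \eqref{eq:coercive}. For $\xi\in\cH$ we have $V_kV^{-1/2}\xi\to(1-\eps)V^{1/2}\xi$ in $L^2(\Omega)$. It follows that $e_k\rightharpoonup e^\eps$ in $\cH^2$, and that we may pass to the limit in the inequality.

\smallbreak
\noindent 3) Since $h$ is $Q$-harmonic, the equation for $e^\eps$ reads
\[
Q_\eps(e_j^\eps,\eta)=-\eps\Bigl(Q(\theta h_j,\eta)+\int_\Omega Vh_j^\eps\eta\Bigr)\qquad\text{for }\eta\in H^1_0(\Omega).
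\]
By \eqref{eq:coercive}, $e^\eps$ stays bounded in $H^1_0$ as $\eps\to0$. The components $e_j$ of any weak limit belong to $\cN$. Now take $\eta=\vphi\in\cN$ and divide by $\eps$. In the limit, \eqref{eq:theta} gives $\int_\Omega Ve_j\vphi=0$, and so $e_j=0$. Thus $e^\eps\rightharpoonup0$ in $\cH^2$, and the result follows by letting $\eps\to0$ in \eqref{eq:min}.
\end{proof}

\section{Instability of nodal solutions}\label{sec:unstable}

\begin{theorem}\label{thm:unstable}
Let $0<p<1$. Let $\Omega$ be a bounded convex domain in $\R^2$, or a ball or an annulus in $\R^N$, $N\ge2$. Then every nodal solution of \eqref{eq:main} is unstable.
\end{theorem}

In the planar case we need the following identity. A prime denotes the derivative with respect to counterclockwise arclength.

\begin{lemma}\label{lem:identity}
Let $\Omega\subset\R^2$ be bounded and convex, let $u$ be a stable solution, and let $V=p|u|^{p-1}$. For a unit vector $e$, put $h^e=(\partial_eu,\ z\cdot\nabla u-\alpha u)$ and $y_e=e\wedge z$. Then, for every Lipschitz function $\kappa$ on $\overline\Omega$,
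\begin{equation}\label{eq:identity}
Q\bigl(\kappa(h^e)^\perp,h^e\bigr)=-\frac12\int_{\partial\Omega}u_\nu^2\,\bigl(y_e\kappa'+(2\alpha-1)y_e'\kappa\bigr)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
After a rotation, $e=(1,0)$ and $y_e=y$. Write $h=h^e$. The left-hand side equals $\int_\Omega\nabla\kappa\cdot\mathbf j$, where
\[
\mathbf j=h_1\nabla h_2-h_2\nabla h_1=y(u_x\nabla u_y-u_y\nabla u_x)+(1-\alpha)u_x\nabla u+\alpha u\nabla u_x .
\]
Let $\curl\chi=(\chi_y,-\chi_x)$ and $P=\frac12|\nabla u|^2+F(u)$. The equation gives
\[
u_x\nabla u_y-u_y\nabla u_x=\curl P,\qquad u\nabla u_x=-\curl(uu_y)+(u_y^2-uf(u),\,-u_xu_y).
\]
Since $F(u)+\alpha uf(u)=(2\alpha-1)F(u)$, we obtain $\mathbf j=\curl\chi-(2\alpha-1)Y$, with
\[
\chi=yP-\alpha uu_y,\qquad Y=\bigl(\tfrac12(u_x^2-u_y^2)+F(u),\ u_xu_y\bigr).
\]
Both $\chi$ and $Y$ are in $H^1(\Omega)$, and $\operatorname{div}Y=0$. On the boundary we have $\nu=(y',-x')$, $\chi=\frac12yu_\nu^2$ and $Y\cdot\nu=\frac12y'u_\nu^2$. The lemma follows from
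\[
\int_\Omega\nabla\kappa\cdot\curl\chi=-\int_{\partial\Omega}\kappa'\chi,\qquad\int_\Omega\nabla\kappa\cdot Y=\int_{\partial\Omega}\kappa\,Y\cdot\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Suppose that $u$ is a stable nodal solution, and let $V=p|u|^{p-1}$. In steps 1--3, $\Omega$ is a convex planar domain. By Proposition~\ref{prop:boundary}, the number of sign changes on $\partial\Omega$ is finite, and hence even.

\smallbreak
\noindent 1) Assume that there is no sign change. Replacing $u$ by $-u$ if necessary, we have $u_\nu\le0$. Put the origin in $\Omega$ and let $\zeta=z\cdot\nabla u-\alpha u$. The trace of $\zeta$ is $u_\nu\,z\cdot\nu\le0$. Hence $\zeta^+\in H^1_0(\Omega)$, and $Q(\zeta^+,\zeta^+)=Q(\zeta,\zeta^+)=0$ by Lemma~\ref{lem:jacobi}. But $\zeta>0$ near a minimum point of $u$ and $\zeta<0$ near a maximum point. This contradicts Lemma~\ref{lem:kernel}.

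\smallbreak
\noindent 2) So there are $n+1$ sign changes, with $n$ odd. Choose coordinates such that $\Omega\subset\{y>0\}$ and the line $\{y=0\}$ contains a sign change. Put the origin at the rightmost sign change on this line. Let $z(s)$, $s\in[0,L]$, be the counterclockwise arclength parametrization with $z(0)=0$. Let $z_j=z(s_j)$, $0=s_0<\dots<s_n$, be the sign changes. Replacing $u$ by $-u$ if necessary, we have $(-1)^ju_\nu>0$ a.e.\ on $J_j$.

The components of
\[
h=h^{(1,0)}=(u_x,\ z\cdot\nabla u-\alpha u)
\]
are $Q$-harmonic, and the trace of $h$ is $u_\nu(\nu_1,z\cdot\nu)$. The two traces are linearly independent, because $\nu_1\not\equiv0$, $\int_{\partial\Omega}\nu_1=0$ and $\int_{\partial\Omega}z\cdot\nu>0$.

Let us check (S1). Write $\nu=(\sin\vartheta,-\cos\vartheta)$. By convexity, $\vartheta=\vartheta(s)\in[0,2\pi]$ is nondecreasing. Let $\mathfrak s(\vartheta)$ be the support function of $\Omega$ in the direction $(\sin\vartheta,-\cos\vartheta)$. It is Lipschitz continuous and nonnegative, and $\mathfrak s(\pi)>0$. We have
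\[
(\nu_1,z\cdot\nu)=G(\vartheta):=(\sin\vartheta,\mathfrak s(\vartheta)).
\]
The vector $G$ lies in the closed upper half-plane, and it vanishes only at $\vartheta=0$ and $\vartheta=2\pi$. For a.e.\ $\vartheta$,
\[
G\wedge\frac{dG}{d\vartheta}=\frac{d\mathfrak s}{d\vartheta}\sin\vartheta-\mathfrak s\cos\vartheta\ge0,
\]
because this expression is the $y$-coordinate of the point of support. So the argument of $G$ is nondecreasing on $(0,2\pi)$, with values in $[0,\pi]$. This gives (S1), where we set $\omega=0$ if $\vartheta=0$ and $\omega=\pi$ if $\vartheta=2\pi$.

\smallbreak
\noindent 3) For $i=1,\dots,n$ and small $\delta>0$, let $\kappa_i(s)=1-(s-s_i)/\delta$ on $(s_i,s_i+\delta)$, and $\kappa_i=0$ elsewhere on $\partial\Omega$. We extend it to $\overline\Omega\setminus\{z_i\}$ by
\[
\kappa_i(z)=\tau_i(z)\,\frac{\dist(z,\Gamma_i^-)}{\dist(z,\Gamma_i^-)+\dist(z,\Gamma_i^+)} .
\]
Here $\Gamma_i^-=z([s_i-\delta,s_i])$, $\Gamma_i^+=z([s_i,s_i+\delta])$, and $\tau_i$ is a Lipschitz extension of $(1-|s-s_i|/\delta)^+$. The extension is bounded, and $|\nabla\kappa_i|\le C/|z-z_i|$. By \eqref{eq:decay}, $\kappa_ih^e\in\cH^2$ for every unit vector $e$.

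Apply \eqref{eq:identity} to the Lipschitz function $\kappa_i\min\{1,|z-z_i|/r\}$ and let $r\to0$. By \eqref{eq:decay}, the terms containing a derivative of the cut-off tend to zero on both sides. Hence
\begin{equation}\label{eq:positive}
Q\bigl(\kappa_i(h^e)^\perp,h^e\bigr)=\frac12\int_{s_i}^{s_i+\delta}u_\nu^2\Bigl(\frac{y_e}{\delta}-(2\alpha-1)y_e'\kappa_i\Bigr)ds>0,
\end{equation}
provided that $y_e(z_i)>0$ and $\delta$ is small.

If $z_i$ is not on the line $\{y=0\}$, let $\Psi_i=\kappa_ih^\perp$. Then (a) holds, and $Q(\Psi_i,h)>0$ by \eqref{eq:positive} with $e=(1,0)$.

If $z_i$ is on this line, then it lies to the left of the origin, and so does the whole arc $J_i$. On $J_i$ we have $h=0$, $\omega=\pi$ and $u_y=-u_\nu$. Let $\Psi_i=(0,\kappa_iu_y)$. Its trace is $\kappa_iu_\nu\,\mathbf e(\pi)^\perp$, so (b) holds. Since $\kappa_ih_2\in H^1_0(\Omega)$ and $u_y$ is $Q$-harmonic, we have $Q(\kappa_ih_2,u_y)=0$. Therefore, with $e=(0,1)$,
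\[
Q(\Psi_i,h)=Q(\kappa_iu_y,h_2)=Q\bigl(\kappa_i(h^e)^\perp,h^e\bigr).
\]
This is positive by \eqref{eq:positive}, because $y_e=-x$ is positive at $z_i$.

We have built an alternating system with $Q(\Psi_i,h)>0$ for all $i$. This contradicts Proposition~\ref{prop:linear}, and the planar case is proved.

\smallbreak
\noindent 4) Let $\Omega\subset\R^N$ be a ball or an annulus centred at the origin. We argue as in \cite{AP} and \cite[Theorem 6.5]{BMPTW}. By Lemma~\ref{lem:jacobi}, the functions $z_i\partial_ju-z_j\partial_iu$ belong to $\cN$. They have mean zero, so they vanish by Lemma~\ref{lem:kernel}. Thus $u$ is radial. Let $r_1<r_2$ be radii at which $u$ attains its two extreme values. The function $\eta=\mathbf 1_{\{r_1<|z|<r_2\}}\partial_1u$ is in $H^1_0(\Omega)$, and $Q(\eta,\eta)=Q(\partial_1u,\eta)=0$. So $\eta$ is a nonzero element of $\cN$ with mean zero, which is again impossible.
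\end{proof}

\section{The equality $c_{nod}=c_{mp}$ and the Morse index}\label{sec:levels}

\begin{theorem}\label{thm:levels}
Let $0<p<1$. Let $\Omega$ be a bounded convex domain in $\R^2$, or a ball or an annulus in $\R^N$, $N\ge2$.
\begin{enumerate}
\item[(i)] For every nodal solution $u$ of \eqref{eq:main} there is a path $\gamma\in\Gamma$ with $\gamma(1/2)=u$ and $I(\gamma(t))<I(u)$ for $t\ne1/2$.
\item[(ii)] The level $c_{nod}$ is attained, and $I(w)<c_{nod}=c_{mp}<0$.
\item[(iii)] Every least energy nodal solution $u$ is of mountain pass type, in the sense that the path in (i) is optimal for $c_{mp}$, and $m(u)=1$.
\item[(iv)] If $u_1\le u_2$ are nodal solutions, then $u_1=u_2$.
\end{enumerate}
\end{theorem}

For $f\in C^1(\R)$, the passage from instability to an optimal path is \cite[Theorem 6.4]{BMPTW}. We follow the same idea, but replace the flow in $C^1(\overline\Omega)$ used there by a minimization, which needs no smoothness of $f$ or $\partial\Omega$.

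Write $\|v\|^2=\int_\Omega|\nabla v|^2$ and $Tv=(-\Delta)^{-1}f(v)$. The map $T$ is compact and order preserving on $H^1_0(\Omega)$, and its fixed points are the solutions of \eqref{eq:main}. The functional $I$ is coercive and its gradient is $v-Tv$, so it satisfies the Palais--Smale condition. Since $F$ is convex,
\begin{equation}\label{eq:descent}
I\bigl(v+t(Tv-v)\bigr)\le I(v)-\frac t2\|Tv-v\|^2\qquad\text{for }0\le t\le1 .
\end{equation}
Convexity also allows us to apply Fatou's lemma to the Taylor remainder of $F$. If $u$ is a solution, $\eta_k\to\eta$ in $H^1_0(\Omega)$ and $0\ne t_k\to0$, this gives
\begin{equation}\label{eq:second}
\limsup_{k\to\infty}\frac{I(u+t_k\eta_k)-I(u)}{t_k^2}\le\frac12Q_u(\eta).
\end{equation}
Note that $Q_u(|\eta|)=Q_u(\eta)$. By Theorem~\ref{thm:unstable}, for each nodal solution $u$ there is therefore a compactly supported Lipschitz function $\eta_u\ge0$ such that
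\begin{equation}\label{eq:down}
I(u+t\eta_u)<I(u)\qquad\text{for all small }t\ne0 .
\end{equation}

\begin{lemma}\label{lem:connect}
Let $\Omega$ be as in Theorem~\ref{thm:levels}, and let $u$ be a nodal solution. Every point of
\[
\mathcal U=\{v\in H^1_0(\Omega):\ v\ge u,\ I(v)<I(u)\}
\]
can be joined to $w$ by a path in $\mathcal U$. The same holds with $v\le u$ and $-w$ in place of $v\ge u$ and $w$.
\end{lemma}

\begin{proof}
The set $\mathcal U$ is relatively open in a closed convex set, so its path components are relatively closed in $\mathcal U$. Let $\mathcal U_0$ be one of them. Since $T$ preserves the order, \eqref{eq:descent} shows that $T(\mathcal U_0)\subset\mathcal U_0$. If $(v_k)$ is a minimizing sequence for $I$ on $\mathcal U_0$, then so is $(Tv_k)$, and the latter has a convergent subsequence. Its limit $v$ belongs to $\mathcal U_0$ and minimizes $I$ there. By \eqref{eq:descent}, $Tv=v$.

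If $v$ were nodal, then for small $t>0$ the function $v+t\eta_v$ would lie in $\mathcal U_0$ and have lower energy. So $v$ has one sign. Since $v\ge u$ and $u^+\not\equiv0$, we conclude that $v=w$. The second statement follows by considering $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
(i) Take a short segment $\{u+t\eta_u:|t|\le t_0\}$ as in \eqref{eq:down}, and join its endpoints to $\pm w$ by Lemma~\ref{lem:connect}.

\smallbreak
\noindent(ii) By (i), $c_{mp}\le c_{nod}$. It remains to see that $c_{mp}$ is attained by a nodal solution. This is \cite[Theorem 4.2]{BMPTW} for $C^{1,1}$ domains, and we recall an argument which needs no regularity.

Every path in $\Gamma$ meets the hyperplane orthogonal to $w$. The functional $I$ attains its minimum on this hyperplane, and the minimum is larger than $I(w)$. Hence $c_{mp}>I(w)$. Next, $I(tw)<0$ for $0<|t|\le1$. Since $p<1$, we also have $I<0$ on small circles centred at $0$ in any two-dimensional subspace containing $w$. Hence $c_{mp}<0$. The mountain pass theorem gives a solution at the level $c_{mp}$. It differs from $0$ and $\pm w$, so it is nodal.

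\smallbreak
\noindent(iii) By (i), (ii) and Theorem~\ref{thm:unstable}, we only have to exclude $m(u)\ge2$. In that case $Q_u$ is negative definite on a two-dimensional space. By monotone convergence and compactness of the unit circle, the same is true for the quadratic form of $-\Delta-\min\{p|u|^{p-1},k\}$ when $k$ is large. Let $\phi_1>0$ and $\phi_2$ be the first two Dirichlet eigenfunctions of this operator. Then $Q_u$ is negative definite on their span. By \eqref{eq:second}, for small $t>0$,
\[
I\bigl(u+t(\phi_1\cos\vartheta+\phi_2\sin\vartheta)\bigr)<I(u)\qquad\text{for all }\vartheta\in[0,\pi].
\]
Joining $u\pm t\phi_1$ to $\pm w$ by Lemma~\ref{lem:connect}, we obtain $c_{mp}<I(u)=c_{nod}$. This contradicts (ii).

\smallbreak
\noindent(iv) Suppose that $u_1\ne u_2$, and let $v$ minimize $I$ on the order interval $\{u_1\le v\le u_2\}$. This set is invariant under $T$, so $v$ is a solution by \eqref{eq:descent}. It is nodal, because it lies between two nodal functions. Say $v\ne u_2$; the case $v\ne u_1$ is symmetric. Then $u_2-v$ is nonnegative and superharmonic, hence positive in $\Omega$. For small $t>0$, the function $v+t\eta_v$ belongs to the order interval and has lower energy than $v$, a contradiction.
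\end{proof}

\end{document}
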